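\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{grthm}{Global Rigidity Theorem}
\newtheorem*{forcethm}{Force Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Mo}{M^\circ}
\newcommand{\Mpo}{M'^{\circ}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Global rigidity of coplanar $k$-unduloids]
{Embedded Coplanar $k$-Unduloids are Determined by their Asymptotes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a properly embedded constant mean curvature surface in $\R^3$ of genus zero, with finitely many coplanar ends, is uniquely determined by its unduloid asymptotes. This answers the global rigidity question of Gro{\ss}e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan for these surfaces. In fact the axes and necksizes, together with the phase of a single end, suffice. In any genus, at most two embedded coplanar surfaces have the same forces and torques, and the upper halves of two such surfaces correspond conformally at constant distance. The proof is an index count for a new two-point function.
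\end{abstract}

\maketitle

\section{Introduction}

A properly embedded surface $M\subset\R^3$ of finite topology with constant mean curvature $H\equiv1$ (CMC) approaches a Delaunay unduloid~\cite{D} along each of its $k$ ends, as Korevaar, Kusner and Solomon showed~\cite{KKS}. Each of these asymptotes is given by an oriented axis, a necksize and, unless it is a cylinder, a phase, which locates the necks along the axis.

Gro{\ss}e-Brauckmann, Korevaar, Kusner, Ratzkin and Sullivan~\cite{GKKRS} raised the \emph{global rigidity question}: can $M$ be recovered from its asymptotes? They settled its local version for \emph{coplanar $k$-unduloids}, the surfaces of genus zero whose $k\ge3$ axes lie in one plane. Such a surface carries no $L^2$ Jacobi field, so by~\cite{KMP,Kus} no nearby surface has the same asymptotes. This says nothing about two surfaces which are far apart in the moduli space.

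Our main result is the global statement for embedded surfaces.

\begin{grthm}
Let $M$ be a properly embedded coplanar $k$-unduloid. No other properly embedded CMC surface of genus zero has the same asymptotes as~$M$. More precisely, at most one other such surface has the same oriented axes and necksizes, and if it exists, its asymptote differs from that of $M$ at every end.
\end{grthm}

So the asymptotes map, shown in~\cite{GKKRS} to be an immersion, is injective on embedded coplanar $k$-unduloids. It follows that every isometry of $\R^3$ which permutes the asymptotes of $M$ is a symmetry of~$M$. If one end is cylindrical, the axes and necksizes alone determine~$M$.

We deduce this from a theorem valid in every genus. A CMC surface exerts a force and a torque across each closed curve, depending only on the homology class of the curve~\cite{KKS}. In Section~\ref{sec:force} we select from these the \emph{force data} of a coplanar surface. In genus zero they amount to the axes and necksizes.

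\begin{forcethm}
Let $M$ and $M'$ be distinct properly embedded coplanar CMC surfaces of finite topology, with $k\ge3$ ends and the same force data. Then there is a conformal diffeomorphism between their open upper halves which moves every point through the same distance, strictly between $0$ and~$1$. The asymptotes of $M$ and $M'$ differ at every end, and no third such surface has these force data.
\end{forcethm}

The closest earlier results are two classifications. Gro{\ss}e-Brauckmann, Kusner and Sullivan~\cite{GKS1,GKS2} classified coplanar $k$-unduloids by spherical metrics, obtained from the conjugate cousin. For $k=3$ this shows that at most two surfaces have given necksizes, up to congruence. For $k\ge4$ the spherical metric is not visible in the asymptotes, and we know of no earlier global uniqueness theorem in terms of them. Cos\'in and Ros~\cite{CR} classified coplanar minimal $k$-noids by immersed disks bounded by the flux polygon. Their conjugate surface lies over that polygon, whereas the cousin of a CMC surface has no such simple relation to the forces.

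We therefore avoid cousins and compare two surfaces directly. Join a point $x$ of the upper half of $M$ to a point $x'$ of the upper half of $M'$ by a straight chord, and continue along each surface to the mirror plane. We call the pair \emph{balanced} if the horizontal force across this path vanishes. On the set $S$ of balanced pairs, the torque about a vertical axis, suitably corrected, is a function~$\Theta$ which tends to zero at the boundary and at the ends.

Near the boundary and the ends, $\Theta$ and the vertical force are the two components of a quasiregular map (Lemmas~\ref{lem:local} and~\ref{lem:edge}). Elsewhere $S$ may fold, and we have no maximum principle. However, there is a planar vector field $\sigma$ on all of $S$ whose zeros avoid the folds and have nonpositive index. The boundary behavior of $\Theta$ makes the total index positive, unless $\sigma$ vanishes on an open set. In that case we obtain the correspondence of the Force Theorem.

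The main difficulty is to show that a balanced pair cannot have just one of its points in the mirror plane. For this we attach to each surface a convex function on its force polygon, with Hessian determinant at least one (Proposition~\ref{prop:convex}). Its Legendre transform is a barrier for the torque of the other surface (Proposition~\ref{prop:barrier}).

Several ingredients have well-known models. Two-point functions were used in surface theory by Korevaar~\cite{K}, Brendle~\cite{B}, and Andrews and Li~\cite{AL}, in each case on a single surface. The index count follows the pattern of Hopf's theorem on CMC spheres~\cite{H}. Proposition~\ref{prop:convex} uses the Rad\'o--Kneser--Choquet argument (compare~\cite{AN}). As in~\cite{KKR,GKKRS}, we rely throughout on the sign of the vertical component of the normal.

Our theorems require mirror symmetry, and they require embeddedness, which gives the convexity of the force polygon and Lemma~\ref{lem:cells}. We make no claim for noncoplanar surfaces, or for those which are only Alexandrov-embedded. The latter are included in~\cite{GKKRS} and are typical when $k$ is large~\cite{GKS2}.

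\section{Background}

\subsection{Coplanar surfaces}
All surfaces are connected, properly embedded and of finite topology, with $H\equiv1$ for the inward normal~$\nu$. We use the following results of Korevaar, Kusner and Solomon.

\begin{theorem}[\cite{KKS}]\label{thm:kks}
\leavevmode
\begin{itemize}
\item[(a)] Each end of $M$ is a normal graph over an end of an unduloid, by a function which decays exponentially with all its derivatives.
\item[(b)] If $M$ lies in a slab, then it has a mirror plane $P$ containing the axes of its ends. Each half of $M$ is a graph over a domain $\Omega\subset P$, and $\nu$ is parallel to $P$ exactly along $M\cap P$.
\item[(c)] If $M$ lies in a solid cylinder, it is a surface of revolution.
\end{itemize}
\end{theorem}

In case (b) we call $M$ \emph{coplanar}. From now on $M$ is coplanar with $k\ge3$ ends, and $P$ is the horizontal plane $\{x_3=0\}$. We write $\bar v$ for the horizontal part of a vector $v$, and $J$ for the rotation of $P$ by $\pi/2$.

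Let $M^+$ and $\Mo$ be the closed and open upper halves, oriented by projection to $P$. The boundary of $M^+$ has noncompact components $\gamma_1,\dots,\gamma_k$, in counterclockwise order, and compact components $\gamma_{k+1},\dots,\gamma_{k+g}$, where $g$ is the genus. The end $E_j$ lies between $\gamma_j$ and $\gamma_{j+1}$ (indices mod $k$), and points in the unit direction $v_j$.

Write $f=(z,h)$ for the position vector, with $z\in P$ and height $h$, and put $n=-\nu_3$. Then $n>0$ on $\Mo$. Let $A=-d\nu$ be the shape operator and $A^\circ=A-I$ its tracefree part. The parallel surface $p=f+\nu$ satisfies $dp=-A^\circ df$.

\subsection{Unduloids}
Put $e_\theta=(0,-\cos\theta,\sin\theta)$. The upper half of an unduloid about the $x_1$-axis is given, for $t\in\R$ and $0\le\theta\le\pi$, by
\begin{equation}\label{eq:und}
f=te_1+\rho e_\theta,\qquad \nu=\nu_1e_1-\mu e_\theta,\qquad p=(t+\nu_1)e_1-(\mu-\rho)e_\theta .
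\end{equation}
Here $\rho$, $\nu_1$ and $\mu=(1-\nu_1^2)^{1/2}$ are periodic functions of~$t$. The quantity $c=\rho(\mu-\rho)$ is a positive constant, which determines and is determined by the necksize. Along meridians, $dp=(\mu/\rho-1)\,df$.

Coordinates are \emph{adapted} to $E_j$ if its axis is the $x_1$-axis, $e_1=v_j$ and $e_2=Jv_j$. Then $\theta=0$ on $\gamma_j$ and $\theta=\pi$ on $\gamma_{j+1}$. We write $c_j$ for the constant of this end.

\subsection{The height estimate}
The next lemma is Serrin's height estimate~\cite{S}.

\begin{lemma}\label{lem:height}
On $\Mo$ we have $0<h<n\le1$, and so $p_3<0$. Along $\partial M^+$ the vertical principal curvature $\kappa$ exceeds~$1$.
\end{lemma}
\begin{proof}
We have $\Delta(n-h)=-|A^\circ|^2n\le0$. The function $n-h$ vanishes on the boundary, and on each end it is asymptotic to $(\mu-\rho)\sin\theta\ge0$. By the maximum principle it is positive. By the boundary point lemma, so is its inward derivative $\kappa-1$.
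\end{proof}

Thus $r=h/n$ is smooth on $M^+$, with $0<r<1$, and it is bounded away from zero by~\eqref{eq:und}. The point
\[ y=f+r\nu \]
is where the normal line meets~$P$.

\subsection{Force data}\label{sec:force}
The force and torque of~\cite{KKS} are periods of closed one-forms. The force form is $p\times df$. For $o\in P$, the form for the torque about the vertical line through $o$ is
\[ \tau_o=\ip{e_3}{(f-o)\times(\nu\times df)}-|f-o|^2\,dh . \]
Adding the exact form $\frac12d\big(h|f-o|^2-h\big)$ to $\tau_o$ gives
\begin{equation}\label{eq:dT}
dT_o:=p_3\ip{f-o}{df}-\tfrac12|p-o|^2\,dh .
\end{equation}
This closed form vanishes along $\partial M^+$. Since $M^+$ is planar, it has a primitive $T_o$, which we take to be zero on~$\gamma_1$.

For $x\in M^+$ put $\ell_x(o)=T_o(x)+\frac12h|p-o|^2$. Differentiating in $x$,
\begin{equation}\label{eq:dl}
d\ell(o)=p_3\ip{f-o}{df}+h\ip{p-o}{dp}.
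\end{equation}
Hence $\ell_x$ is an affine function on $P$. Its gradient $R(x)$ satisfies
\begin{equation}\label{eq:dR}
dR=-p_3\,dz-h\,d\bar p .
\end{equation}
As a function of $o$, the torque potential $T_o(x)$ is quadratic with Hessian $-hI$. Its gradient $K_o(x)$ satisfies
\begin{equation}\label{eq:K}
K_o=R+h(\bar p-o),\qquad dK_o=-p_3\,dz+(\bar p-o)\,dh .
\end{equation}

Along $\gamma_i$, the function $\ell_x$ is a fixed affine function $\ell_i$, whose gradient we call $a_i$. The difference $\ell_l(o)-\ell_i(o)$ is half the period of $\tau_o$ around the closed curve formed by an arc from $\gamma_i$ to $\gamma_l$ and its mirror image. The coefficients in \eqref{eq:dl} and \eqref{eq:dR} are $O(h)$. So near $\gamma_i$ we have, uniformly along the ends,
\begin{equation}\label{eq:Oh2}
R(x)-a_i=O(h^2),\qquad \ell_x(z)-\ell_i(z)=O(h^2).
\end{equation}

\begin{definition}
The \emph{force data} of $M$ are the affine functions $\ell_1,\dots,\ell_{k+g}$, up to adding a common affine function, and the vertical forces
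\[ F_i=\int_{\gamma_i}\ip{e_3}{p\times df},\qquad i>k, \]
across the compact boundary curves. Two surfaces with the same mirror plane, genus and number of ends have the \emph{same force data} if these agree for some labeling of the boundary curves.
\end{definition}

\begin{lemma}\label{lem:ends}
In coordinates adapted to $E_j$,
\[ \ell_x(o)-\ell_j(o)-c_j(\theta-\sin\theta\cos\theta)\,o_2\to0 \]
as $x$ tends to infinity in $E_j$, uniformly for $|o|=O(|f(x)|)$. In particular $\ell_{j+1}(o)-\ell_j(o)=\pi c_jo_2$.
\end{lemma}
\begin{proof}
On an unduloid, \eqref{eq:dl} vanishes when $o$ is on the axis. Along parallels this is because $|f-o|$ and $|p-o|$ are constant, and along meridians it is because $h(\mu/\rho-1)=-p_3$. The second component of \eqref{eq:dR} is $2c\sin^2\theta\,d\theta$. So the formula is exact on an unduloid. On $E_j$, integrate along a cross-section starting from $\gamma_j$, and use exponential convergence.
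\end{proof}

Thus the force data determine the oriented axes and the necksizes. In genus zero the converse holds as well, since the cyclic order of disjoint ends can be read from their oriented axes.

\section{The force polygon and a convex potential}

\subsection{The map onto the force polygon}
By Lemma~\ref{lem:ends}, $a_{j+1}-a_j=\pi c_jJv_j$. The ends are disjoint, so the directions $v_j$ go once around the circle in weakly counterclockwise order. By Theorem~\ref{thm:kks}(c) they are not all parallel. Hence $a_1,\dots,a_k$ are the vertices, in counterclockwise order, of a convex polygon $\Lambda$ with nonempty interior. (A vertex between two ends with the same direction has angle $\pi$.) The side from $a_j$ to $a_{j+1}$ has outer normal~$v_j$.

Compactify $M^+$ by adding a segment $0\le\theta\le\pi$ at each end, and then collapse the closure of each $\gamma_i$ to a point. The result is a closed disk $\DD$. The compact boundary curves become interior points, which we call \emph{holes}. By Lemma~\ref{lem:ends}, $\ell$ and $R$ are continuous on $\DD$, and $R$ maps $\partial\DD$ homeomorphically onto $\partial\Lambda$, preserving orientation.

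\begin{proposition}\label{prop:convex}
The map $R\colon\DD\to\Lambda$ is a homeomorphism, and a diffeomorphism on $\Mo$. The function $u$ on $\Lambda$ defined by
\[ \ell_x(o)=\ip{R(x)}{o}-u(R(x)) \]
is continuous and convex. At $R(x)$, for $x\in\Mo$, we have
\[ \nabla u=y,\qquad D^2u>0,\qquad \det D^2u=n^{-4}\ge1 . \]
Moreover, $y$ has positive Jacobian on $\Mo$.
\end{proposition}
\begin{proof}
Put $B=(1-r)I-rA^\circ$ and $B^\dagger=(1-r)I+rA^\circ$, so that $BB^\dagger=(\det B)I$. For a tangent vector $X$,
\begin{equation}\label{eq:B}
dR(X)=n\,\overline{B^\dagger X},\qquad dy(X)=BX+dr(X)\,\nu .
\end{equation}
Let $e$ be a horizontal unit vector. Since $dy(X)$ is horizontal, we have $n\ip{e}{dy(X)}=\ip{\nu\times Je}{BX}$. Also $\nu\times B^\dagger X=B(\nu\times X)$. Hence
\[ \ip{Je}{dR(X)}=n^2\ip{e}{dy(\nu\times X)} . \]
So each linear function $b=\ip{R}{Je}$ solves $\operatorname{div}(n^{-2}\nabla b)=0$ on $\Mo$, and has the single-valued conjugate $\ip{y}{e}$. The conjugate is strictly monotone along regular level curves of $b$, so none of these is closed.

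It follows that every component of $\{b>s\}$ in $\DD$ meets $\partial\DD$. Otherwise it would contain a closed regular level curve. In particular $R(\DD)\subset\Lambda$. Because $\Lambda$ is convex, $\{b>s\}\cap\partial\DD$ is connected. Therefore $\{b>s\}$ is connected, and so is $\{b<s\}$. Near a critical point with value $s$, these two sets would form at least four alternating sectors, contradicting the Jordan curve theorem. Thus $dR$ is invertible on $\Mo$.

Since $R$ has degree one, its Jacobian is positive, and each point of $\Int\Lambda$ other than the $a_i$ has exactly one preimage. As $R$ is open on $\Mo$, it is injective there, and it takes values in $\Int\Lambda$. A hole cannot map to $\partial\Lambda$, since some $b$ would then have a strict local maximum there. A hole cannot map to a point $R(x)$ with $x\in\Mo$ either, since points near the hole and points near $x$ would have common images. So $\Mo$ is diffeomorphic to $\Int\Lambda\smallsetminus\{a_{k+1},\dots,a_{k+g}\}$. Comparing Betti numbers, these $g$ points are distinct, and $R$ is a homeomorphism.

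The form \eqref{eq:dl} vanishes at $x$ when $o=y(x)$. This says that $\nabla u=y$. By \eqref{eq:B}, the Jacobians of $R$ and $y$ with respect to the area form are $n^3\det B$ and $n^{-1}\det B$. Thus $\det B>0$ and $\det D^2u=n^{-4}$. Finally, $\ip{dy(X)}{dR(X)}=n\det B\,|X|^2$, so $D^2u>0$. Convexity on all of $\Lambda$ follows by continuity.
\end{proof}

By Lemma~\ref{lem:ends}, $u$ is affine on each side of $\Lambda$, and $u(a_i)=-\ell_i(0)$. So the values of $u$ on $\partial\Lambda$ and at all the $a_i$ depend only on the force data.

\subsection{Cells}
Let $\psi(o)=\max_{x\in\DD}\ell_x(o)$ be the Legendre transform of~$u$. Then $\psi(y(x))=\ell_x(y(x))$ for all $x\in M^+$, so
\begin{equation}\label{eq:Ty}
T_{y}(x)=\psi(y)-\tfrac12h(1-r)^2\qquad\text{for }y=y(x).
\end{equation}
The \emph{cell} $C_i=\{\psi=\ell_i\}$ is the subdifferential of $u$ at $a_i$. It is closed and convex.

\begin{lemma}\label{lem:cells}
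The cell $C_i$ contains $\gamma_i$, has nonempty interior, and is disjoint from $y(\Mo)$.
\end{lemma}
\begin{proof}
For $o\in P$, consider the convex set of those $q\in\Lambda$ which maximize $\ip qo-u(q)$. It contains no point $q$ in the interior of a side $[a_j,a_{j+1}]$. Indeed, convexity would give $\ip{R(x)-q}{y(x)-o}\ge0$ for all $x\in\Mo$. Choosing $R(x)=q-\varepsilon v_j$ and letting $\varepsilon\to0$ sends $x$ to infinity in $E_j$, which violates this inequality. If the set contains a point $R(x)$ with $x\in\Mo$, then $o=y(x)$, and by strict convexity it contains nothing else. Otherwise it is a single point $a_i$. So $P$ is the disjoint union of the open set $y(\Mo)$ and the cells.

Attach a collar $\partial M^+\times[0,1]$ to $M^+$ along $\partial M^+\times\{1\}$, and extend $y$ over it by $(x,s)\mapsto f+sr\nu$. Shrinking $r$ to zero gives a proper homotopy to the vertical projection, fixed on the new boundary. Since $M$ is embedded, the extended map has degree at most one over every point off $\partial\Omega$. Its Jacobian is positive on $\Mo$. It is also positive on the collar, because $r<1$ and the horizontal principal curvature is $2-\kappa<1$. So almost every point has at most one preimage.

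Hence $y(\Mo)$ misses the image of the open collar, and therefore misses its closure. The image of $\gamma_i\times[0,1]$ is connected, so it lies in a single cell. This cell is $C_i$, because $\psi(y(x))=\ell_i(y(x))$ for $x\in\gamma_i$.
\end{proof}

\subsection{A barrier for the torque}
For the rest of the paper, $M'$ is a surface with the same force data as $M$. Its objects carry primes, and are normalized so that $\ell_i'=\ell_i$. Then $\Lambda'=\Lambda$, and $u'=u$ on $\partial\Lambda$ and at all the~$a_i$.

Let $u_*=\max(u,u')$, and let $\psi_*$ be its Legendre transform. We have $\ell_i\le\psi_*\le\min(\psi,\psi')$. So the closed convex set $C_i^*=\{\psi_*=\ell_i\}$ contains both $C_i$ and $C_i'$. The next two propositions hold equally for~$M'$.

\begin{proposition}\label{prop:barrier}
For all $x\in M^+$ and $o\in P$ we have $T_o(x)\le\psi_*(o)$.
\end{proposition}
\begin{proof}
By the definition of $\psi_*$,
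\[ T_o(x)-\psi_*(o)\le(u_*-u)(R(x))-\tfrac12h|p-o|^2 . \]
The first term on the right tends to zero as $x$ leaves compact subsets of $\Mo$. So if the claim fails, the left side has a positive maximum at some $(x,o)$ with $x\in\Mo$.

At this point put $\hat o=o+|p-o|^2e_3/(2p_3)$. Then $dT_o=p_3\ip{f-\hat o}{df}$ vanishes, so $\hat o=f+s\nu$ for some $s$. Also $|p-\hat o|=-\hat o_3$, which reads $|1-s|=sn-h$. When we take the divergence of \eqref{eq:dT}, the two terms involving $A^\circ$ cancel, leaving
\[ \Delta T_o=2p_3\big(1+\ip{f-\hat o}{\nu}\big)=2p_3(1-s). \]
This is nonpositive at a maximum, so $s\le1$. Therefore $1-s=(n-h)/(1+n)$, and \eqref{eq:K} gives
\[ dK_o(X)=(n-h)\Big(\bar X+\frac{X_3}{1+n}\,\bar\nu\Big). \]
This is $n-h$ times an isometry from $T_xM$ onto $P$.

Identify $T_xM$ with $P$ by $dK_o$. The Hessian of $T_o$ at $x$ becomes $-L$, where $L\ge0$ and $\tr L=2/(1+n)$. Since $h<n$, we can choose $\varepsilon>0$ so that $L_1=L+\varepsilon I$ has trace $2/(1+h)$. The function $\eta\mapsto T_{o+\eta}\big(\exp_x(L_1^{-1}\eta)\big)$ on $P$ has Hessian
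\[ 2L_1^{-1}-L_1^{-1}LL_1^{-1}-hI\;>\;L_1^{-1}-hI \]
at $\eta=0$. The eigenvalues $b_1,b_2$ of $L_1$ are less than $1/h$, so the right side is positive definite. Its determinant is
\[ \frac{1-h(b_1+b_2)}{b_1b_2}+h^2\ \ge\ \frac{1-h}{1+h}\,(1+h)^2+h^2=1 . \]
Thus $\psi_*$ is touched from below at $o$ by a strictly convex quadratic polynomial whose Hessian determinant is greater than one.

Take Legendre transforms, with $u_*=+\infty$ outside $\Lambda$. Then $u_*$ is touched from above, in a full neighborhood of some point $q$, by a convex quadratic polynomial with Hessian determinant less than one. Hence $q\in\Int\Lambda$, and one of $u,u'$ is touched from above there too. That function is then differentiable at $q$. So $q$ is not one of the $a_i$, where the subdifferential is a cell with interior. This contradicts Proposition~\ref{prop:convex}.
\end{proof}

\subsection{Separation at the boundary}
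We will use one formula several times. If $\xi\in\R^3$ has $\xi_3<0$, then the linear map
\begin{equation}\label{eq:det}
T_xM\to P,\quad X\mapsto\xi_3X-X_3\xi,\qquad\text{has determinant }-\xi_3\ip{\xi}{\nu}.
\end{equation}
Indeed, it is $\xi_3$ times the projection along $\xi$.

\begin{proposition}\label{prop:sep}
Let $o\in C_i^*$. Then
\begin{itemize}
\item[(a)] $p(x)\ne o$ for every $x\in\gamma_i$;
\item[(b)] $K_o(x)\ne a_i$ for every $x\in\Mo$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Suppose $p(x)=o$, and put $\lambda=\kappa-1>0$. Along the unit speed geodesic leaving $x$ vertically, we have
\[ p-o=-\lambda te_3+O(t^2),\qquad \ip{f-o}{df/dt}=-\lambda t+O(t^2). \]
So \eqref{eq:dT} gives $dT_o/dt=\frac12\lambda^2t^2+O(t^3)$. But $T_o(x)=\ell_i(o)=\psi_*(o)$, and this contradicts Proposition~\ref{prop:barrier}.

(b) Suppose $K_o(x)=a_i$. Then $o$ is the maximum point of the quadratic function $T_{(\cdot)}(x)-\ell_i$. Using Proposition~\ref{prop:barrier}, \eqref{eq:Ty} and $\psi\ge\ell_i$, we find
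\begin{align*}
0\ge T_o(x)-\ell_i(o)&=T_y(x)-\ell_i(y)+\tfrac12h|o-y|^2\\
&\ge\tfrac12h\big(|o-y|^2-(1-r)^2\big).
\end{align*}
So $|o-y|\le1-r$. Since $\nu$ is not horizontal, $\ip{p-o}{\nu}=1-r-\ip{o-y}{\nu}$ is positive. By \eqref{eq:K} and \eqref{eq:det}, every zero of $K_o-a_i$ has positive Jacobian. It remains to show that this map has degree zero.

As $o$ ranges over a compact subset of $C_i^*$, the zeros stay in a compact subset of $\Mo$. They are bounded, since $|o-y|\le1$. If they approach a boundary point $x$, then $R-a_i=h(o-\bar p)\to0$, so $x\in\gamma_i$. Dividing by $h$ and using \eqref{eq:Oh2} gives $o=p(x)$, contrary to (a). So the degree is constant on the convex set $C_i^*$.

Now take $o\in\Int C_i$, and deform $K_o-a_i$ through the maps
\[ R-a_i+h(y-o)+sh(1-r)\bar\nu,\qquad 0\le s\le1 . \]
By convexity, $\ip{R-a_i}{y-o}\ge0$. So at a zero we have $|y-o|\le s(1-r)$. In particular there are no zeros for $s=0$, by Lemma~\ref{lem:cells}. If zeros approach a boundary point $x$, then as before $x\in\gamma_i$ and $o=y+s(1-r)\nu$ at $x$. So $y(x)$ lies on the segment from $o\in\Int C_i$ to $f(x)\in C_i$, and differs from $f(x)$. It is therefore interior to $C_i$. This is impossible, because $y(x)$ is a limit of points of $y(\Mo)$. Hence the degree is zero.
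\end{proof}

\section{Balanced pairs and the two-point torque}

\subsection{Two-point functions}
On $M^+\times M'^+$ define
\begin{gather*}
\delta=f'-f,\qquad \xi=p-f'=\nu-\delta,\qquad \xi'=p'-f=\nu'+\delta,\\
\alpha=\ip{\xi}{\nu},\qquad\alpha'=\ip{\xi'}{\nu'},\qquad\beta=1-|\delta|^2 .
\end{gather*}
Direct expansion gives
\begin{equation}\label{eq:alg}
2\alpha=|\xi|^2+\beta,\qquad 2\alpha'=|\xi'|^2+\beta,\qquad \ip{\xi}{\xi'}-\beta=\ip{\nu'-\nu}{\xi}.
\end{equation}
Suppose $\xi'=\lambda\xi\ne0$ with $\lambda>0$. Then $\xi$ is parallel to $\xi+\xi'=\nu+\nu'$, which is orthogonal to $\nu'-\nu$. So in this case
\begin{equation}\label{eq:par}
\beta=\lambda|\xi|^2>0,\qquad \alpha=\tfrac12(1+\lambda)|\xi|^2>0,\qquad\alpha'=\lambda\alpha>0 .
\end{equation}

On $\Mo\times\Mpo$, both $\xi_3$ and $\xi_3'$ are negative by Lemma~\ref{lem:height}. There we define the horizontal vector
\[ \sigma=\xi'/\xi_3'-\xi/\xi_3 . \]
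It vanishes exactly when $\xi'$ is a positive multiple of $\xi$.

The force across a path which crosses from $M$ to $M'$ along the chord has differential
\begin{equation}\label{eq:omega}
\omega=\xi'\times df'-\xi\times df=p'\times df'-p\times df+d(f'\times f),
\end{equation}
which is a closed form. The corrected torque is
\[ \Theta_o=T_o'(x')-T_o(x)+\tfrac12\big(h'|f-o|^2-h|f'-o|^2\big). \]
By \eqref{eq:K} this is affine in $o$, with gradient
\begin{equation}\label{eq:Gamma}
\Gamma=R'-R+h'\bar\xi'-h\bar\xi .
\end{equation}
Introduce the $P$-valued forms
\[ V=\xi_3\,df-\xi\,dh,\qquad V'=\xi_3'\,df'-\xi'\,dh'. \]
Then \eqref{eq:dR} and \eqref{eq:dT} give
\begin{equation}\label{eq:dGamma}
\begin{split}
d\Gamma&=V-V',\\
d\Theta_o&=\ip{V}{o-z}-\ip{V'}{o-z'}+\tfrac12\beta\,(dh-dh').
\end{split}
\end{equation}
For the second formula we used
\[ \tfrac12\big(|p-o|^2-|f'-o|^2\big)=\tfrac12\beta+\ip{\xi}{f-o} \]
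and its counterpart with the surfaces interchanged.

\begin{definition}
For $q\in P$, let $S_q=\{\Gamma=q\}\subset\Mo\times\Mpo$. The points of $S=S_0$ are the \emph{balanced pairs}. A pair is \emph{graphical} if $\alpha>0$ and $\alpha'>0$.
\end{definition}

On $S$ the function $\Theta_o$ does not depend on $o$, and we call it $\Theta$. On the other sets $S_q$ we let $\Theta$ denote $\Theta_o$ for some fixed~$o$. By \eqref{eq:det}, $V$ and $V'$ are orientation-preserving isomorphisms at a graphical pair. Near such a pair, $S_q$ is the graph of an orientation-preserving, real-analytic local diffeomorphism. By \eqref{eq:par}, \emph{every zero of $\sigma$ is graphical}.

\subsection{Local structure}

\begin{lemma}\label{lem:local}
On the graphical part of $S_q$ we have $\omega_3=\ip{J\sigma}{V}$ and $d\Theta=\ip{w}{V}$, where
\[ w=\delta-\frac{\beta}{2\alpha}\,\nu+\frac{\beta}{2\alpha'}\,\nu' . \]
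Locally there is a constant $C$ with
\begin{equation}\label{eq:qr}
|w|\le C|\sigma|,\qquad \ip{w}{\sigma}\le-|\sigma|^2/C .
\end{equation}
\end{lemma}
\begin{proof}
On $S_q$ we have $V=V'$. Since $\xi\times df=(\xi/\xi_3)\times V$, and likewise for $\xi'$, we get
\begin{equation}\label{eq:omegaS}
\omega=\sigma\times V .
\end{equation}
This gives the formula for $\omega_3$. Next, $\ip V\nu=-\alpha\,dh$ and $\ip V{\nu'}=-\alpha'\,dh'$. So the formula for $d\Theta$ follows from \eqref{eq:dGamma}.

By \eqref{eq:alg} we have $\ip\delta\xi=\alpha-|\xi|^2$ and $\ip{\nu'}{\xi}=\alpha+\ip\xi{\xi'}-\beta$. Hence
\[ \ip w\xi=-\tfrac12|\xi|^2+\frac{\beta}{2\alpha'}\big(\alpha+\ip\xi{\xi'}-\beta\big)=-\frac{E}{4\alpha'}, \]
where
\[ E=|\xi|^2|\xi'|^2-2\beta\ip{\xi}{\xi'}+\beta^2=|\xi\times\xi'|^2+\big(\ip\xi{\xi'}-\beta\big)^2 . \]
Interchanging the surfaces changes the sign of $w$, so $\ip w{\xi'}=E/(4\alpha)$. Therefore
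\[ \ip w\sigma=\frac E4\Big(\frac1{\alpha\xi_3'}+\frac1{\alpha'\xi_3}\Big). \]
The bracket is negative, and $|\xi\times\xi'|=|\xi_3'|\,|\xi\times\sigma|\ge\xi_3\xi_3'|\sigma|$. This proves the second inequality.

For the first, regard $w$ and $\sigma$ as smooth functions of the independent variables $(\nu,\nu',\delta)$. Varying $\delta$ horizontally shows that $\sigma$ is a submersion to~$P$. Where $\sigma=0$, \eqref{eq:par} gives $w=\delta-(\lambda\nu-\nu')/(1+\lambda)=0$. So $|w|\le C|\sigma|$ locally.
\end{proof}

\begin{corollary}\label{cor:index}
Suppose $\sigma$ vanishes at a point of $S_q$, but not identically near it. Then the zero is isolated, it is not a local extremum of $\Theta$, and the local degree of $\sigma$ there equals the index of $d\Theta$ and is at most zero.
\end{corollary}
\begin{proof}
Let $D$ be a local primitive of $\omega_3$. Then $dD\wedge d\Theta=-\ip w\sigma\,V_1\wedge V_2$. By \eqref{eq:qr}, the map $(D,\Theta)$ is quasiregular and nonconstant. By Sto\"ilow's theorem \cite[Ch.~5]{AIM} it is open and discrete. So $\Theta$ has no local extremum. If the zero were not isolated, the analytic set $\{\sigma=0\}$ would contain an arc, on which $(D,\Theta)$ would be constant, contradicting discreteness.

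An isolated critical point of an analytic function of two variables has index at most zero unless it is an extremum. Finally, $V$ preserves orientation, and by \eqref{eq:qr} the field $\bar w$ is homotopic to $-\sigma$ away from the zero.
\end{proof}

\subsection{Pairs of unduloids}
The same constructions apply to two unduloids \eqref{eq:und} with the same axis and the same constant~$c$.

\begin{lemma}\label{lem:model}
For two such unduloids, suppose $\Gamma=0$ at a pair whose points are not both on the boundary. Then $\theta=\theta'$, $h\xi=h'\xi'$ and $\Theta=0$. Each interior point belongs to exactly one balanced pair. If the unduloids coincide, this pair has $\delta=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ends} and \eqref{eq:Gamma},
\[ \Gamma_2=c(\theta'-\theta)+\rho\rho'\sin(\theta'-\theta),\qquad\Gamma_1=h'\xi_1'-h\xi_1 . \]
So $\Gamma_2=0$ forces $\theta=\theta'$. Then $\rho\xi$ and $\rho'\xi'$ have the same component $-(c+\rho\rho')e_\theta$ normal to the axis, and $\Gamma_1=0$ gives $h\xi=h'\xi'$. For $o$ on the axis we have $\ell_x(o)=\ell'_{x'}(o)$, so
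\[ 2\Theta=\ip{h\xi}{p+f'-2o}-\ip{h'\xi'}{p'+f-2o}=h\ip{\xi}{\nu-\nu'}=0 . \]

Fix $(t,\theta)$ with $0<\theta<\pi$. When $\theta'=\theta$,
\[ \Gamma_1=\sin\theta\,\big((\rho+\rho')(t'-t)+\rho'\nu_1'-\rho\nu_1\big), \]
which tends to $\pm\infty$ with $t'$. All its zeros are graphical, so the Jacobian of $\Gamma$ in $(t',\theta')$ has the same nonzero sign at each of them. There $\partial\Gamma_2/\partial t'=0$ and $\partial\Gamma_2/\partial\theta'>0$, so $\partial\Gamma_1/\partial t'$ also has a fixed nonzero sign. Hence there is exactly one zero. For equal unduloids it is $t'=t$.
\end{proof}

\subsection{Behavior at the boundary and the ends}

\begin{lemma}\label{lem:edge}
Let $(x_m,x_m')$ be balanced pairs, and suppose that $x_m$ leaves every compact subset of $\Mo$, or that $x_m'$ leaves every compact subset of $\Mpo$. Then both do, $\Theta(x_m,x_m')\to0$, and the pairs are graphical for large~$m$. If $x_m$ converges to a point of $\gamma_i$, then $x_m'$ accumulates only on $\gamma_i'$. If $x_m$ tends to infinity in $E_j$, then $x_m'$ tends to infinity in $E_j'$.
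\end{lemma}
\begin{proof}
We first bound $\delta$ on $S$. Evaluate $\Theta$ with $o=y$. Proposition~\ref{prop:barrier} for $M'$ and \eqref{eq:Ty} give
\[ 2\Theta\le h(1-r)^2+h'r^2-h|f'-y|^2\le h+h'-h|f'-y|^2 . \]
In the same way, $-2\Theta\le h+h'-h'|f-y'|^2$. Adding, one of $|f'-y|$ and $|f-y'|$ is at most $\sqrt2$. Thus $|\delta|<3$.

It suffices to argue along subsequences. There are three cases.

\emph{The pairs converge to a point $(x,x')$ of $M^+\times M'^+$.} Say $x\in\gamma_i$. If $x'$ were an interior point, then $0=\Gamma=K'_z(x')-a_i$, with $z\in\gamma_i\subset C_i^*$. This contradicts Proposition~\ref{prop:sep}(b). So $x'$ is a boundary point too. Then $\Gamma=0$ gives $R'=R$, so $x'\in\gamma_i'$. Divide \eqref{eq:Gamma} by $h+h'$ and use \eqref{eq:Oh2}. In the limit,
\begin{equation}\label{eq:corner}
(1-s)\,\xi'=s\,\xi,\qquad s=\lim h/(h+h')\in[0,1].
\end{equation}
Neither $\xi=p-f'$ nor $\xi'=p'-f$ vanishes, by Proposition~\ref{prop:sep}(a). So they are positive multiples of each other, and \eqref{eq:par} gives $\alpha,\alpha'>0$ in the limit. Evaluating $\Theta$ with $o=z$ and using \eqref{eq:Oh2} shows that $\Theta\to0$.

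\emph{The points tend to infinity in $E_j$ and $E_j'$.} After translating along the axis, they converge to a pair on two unduloids with the same axis and constant. If the limit points are not both on the boundary, Lemma~\ref{lem:model} and \eqref{eq:par} give the claim. If both are on the boundary, then $\theta=\theta'$ and \eqref{eq:corner} holds as before. The components of $\xi$ and $\xi'$ along $e_\theta$ are negative, so neither vector vanishes, and we conclude as in the first case.

\emph{The points tend to infinity in $E_j$ and $E_l'$ with $l\ne j$.} We show that this cannot happen. Since $\delta$ is bounded, $v_l=v_j$. In coordinates adapted to $E_j$, the axis of $E_l'$ is a line $x_2=b$, and by symmetry we may assume $b\ge0$. The ends $E_j$ and $E_l$ of $M$ are disjoint, so $b$ exceeds the largest radius of either asymptote. The ends from $E_j$ to $E_l$ all have the same direction, so $(a_l-a_{j+1})_2\ge0$. In the limit,
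\begin{align*}
\Gamma_2&=(a_l-a_{j+1})_2+c_j(\pi-\theta)+c_l\theta'+b(h+h')+\rho\rho'\sin(\theta'-\theta)\\
&\ge h(b-\rho')+h'(b-\rho).
\end{align*}
So $h=h'=0$, and then $l=j+1$, $\theta=\pi$ and $\theta'=0$. Again \eqref{eq:corner} holds. But here $\xi_2'=(b-\rho)+(\mu'-\rho')$ is positive and $\xi_2=-(b-\rho')-(\mu-\rho)$ is negative, a contradiction.
\end{proof}

\begin{corollary}\label{cor:collar}
The projections from $S$ to $\Mo$ and to $\Mpo$ are proper. Outside a compact set, $S$ is graphical and is the graph of a diffeomorphism $\varphi$ between the complements of compact subsets of $\Mo$ and $\Mpo$. On the part of this graph near a compact curve $\gamma_i$, the form $\omega_3$ is exact.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:edge} gives properness, and shows that $S$ is graphical outside a compact set. So the degree of $\Gamma(x,\cdot)$ over $0$ is defined, and is independent of $x\in\Mo$. For $x$ outside a compact set, it equals the number of solutions.

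Let $x$ tend to infinity in $E_1$ with $\theta=\pi/2$. After translation, the solutions can accumulate only at the unique, nondegenerate solution of Lemma~\ref{lem:model}. So the degree is one. The same holds with the surfaces interchanged, which gives $\varphi$.

Near a compact curve $\gamma_i$, the map $\varphi$ is an orientation-preserving embedding. It takes a loop parallel to $\gamma_i$ to a loop parallel to $\gamma_i'$. By \eqref{eq:omega}, the period of $\omega_3$ is $F_i'-F_i=0$.
\end{proof}

\section{Proofs of the main theorems}

Both theorems rest on the following index count.

\begin{theorem}\label{thm:index}
The field $\sigma$ vanishes on a nonempty open subset of $S$.
\end{theorem}
\begin{proof}
Suppose not. Choose a smooth compact domain $G\subset\Mo$, whose complement consists of $g+1$ annuli, such that $S$ is the graphical graph of $\varphi$ over $\Mo\smallsetminus\Int G$. Over this set we regard $\sigma$ and $\Theta$ as functions of $x$. By Corollary~\ref{cor:index} the zeros of $\sigma$ are isolated, so we may assume that none lies on $\partial G$. Let $W$ be the total winding number of $\sigma$ along the oriented boundary $\partial G$. We show that $W\le0$ and that $W\ge1$.

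\emph{The upper bound.} Choose a compact domain $G'\subset\Mpo$ such that the part of $S$ over $G$ lies in $G\times\Int G'$. Let $q$ be a regular value of $\Gamma$ close to $0$. Then $\Sigma=S_q\cap(G\times G')$ is a compact surface. Its boundary is a graph over $\partial G$, close to that of $\varphi$, along which $\sigma$ has winding number $W$. Orient $\Sigma$ as a level set, so that the projection to $G$ preserves orientation at all graphical points.

By Corollary~\ref{cor:index}, the nonisolated zeros of $\sigma$ fill out components of $\Sigma$. Such a component would be graphical and would miss $\partial\Sigma$. It would be a closed surface immersed in the plane, which is impossible. So $\sigma$ has finitely many zeros on $\Sigma$, each of local degree at most zero. Their sum is $W$, so $W\le0$.

\emph{The lower bound.} Use $z$ as a coordinate on $\Mo$. Along $\partial G$, replacing $\xi$ by $(1-s)\xi-se_3$ deforms $V$ to $-dz$ through isomorphisms, by \eqref{eq:det}. So by Lemma~\ref{lem:local}, $W$ is also the winding number of the gradient of $\Theta$ along~$\partial G$.

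Outside $G$, the critical points of $\Theta$ are the zeros of $\sigma$. They have nonpositive index and are not local extrema. By Lemma~\ref{lem:edge}, $\Theta$ extends continuously by zero to the holes and to $\partial\DD$. A hole is not a local extremum either. If it were, $\Theta$ would have a strict sign on a punctured neighborhood, and would have a closed regular level curve there. Along this curve $\omega_3$ would never vanish, by Lemma~\ref{lem:local}, contradicting Corollary~\ref{cor:collar}.

Now discard the part of $S$ over $G$. Extend $\Theta$ smoothly over $G$ so that its critical points in $G$ are nondegenerate and have nonzero values. Their indices add up to $W$. Choose $\varepsilon>0$ smaller than the absolute values of these critical values, such that $\pm\varepsilon$ are regular values and
\[ N=\{|\Theta|\ge\varepsilon\} \]
is nonempty. Then $N$ is a compact surface in $\Mo$. It contains all the critical points in $G$, and finitely many others, of nonpositive index. By the Poincar\'e--Hopf theorem, $\chi(N)\le W$.

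Call a component of $\DD\smallsetminus N$ \emph{enclosed} if it misses $\partial\DD$. Then $\chi(N)$ is the number of components of $N$ minus the number of enclosed components. An enclosed component cannot be a disk. If it were, $\Theta$ would be constant on its boundary and would have a local extremum inside with $|\Theta|<\varepsilon$, and we have excluded this in $G$, outside $G$, and at the holes.

So each enclosed component has an inner boundary curve, which is the outer boundary of a component of $N$. Different enclosed components give different components of $N$, and an outermost component of $N$ does not arise in this way. Hence $W\ge\chi(N)\ge1$, a contradiction.
\end{proof}

\begin{forcethm}
Let $M$ and $M'$ be distinct properly embedded coplanar CMC surfaces of finite topology, with $k\ge3$ ends and the same force data. Then there is a conformal diffeomorphism between their open upper halves which moves every point through the same distance, strictly between $0$ and~$1$. The asymptotes of $M$ and $M'$ differ at every end, and no third such surface has these force data.
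\end{forcethm}
\begin{proof}
Let $S_*\subset S$ be the set of points near which $\sigma$ vanishes identically on $S$. It is open, nonempty by Theorem~\ref{thm:index}, and closed by Corollary~\ref{cor:index}. It is graphical, so its proper projections to $\Mo$ and $\Mpo$ are coverings. By Corollary~\ref{cor:collar} each has one sheet. Thus $S_*$ is the graph of a diffeomorphism $\varphi\colon\Mo\to\Mpo$.

On $S_*$ we have $\xi'=\lambda\xi$ with $\lambda>0$, and $\nu+\nu'$ is parallel to $\xi$. So the reflection $\varrho$ in the plane $\xi^\perp$ takes $\nu$ to $-\nu'$, and takes $T_xM$ to $T_{x'}M'$. Let $X'=d\varphi(X)$. The equation $V=V'$ says that $X-\lambda X'$ is parallel to $\xi$. So is $X-\varrho X$, and $\xi$ is not tangent to $M'$. Hence
\begin{equation}\label{eq:conf}
\lambda X'=\varrho X ,
\end{equation}
and $\varphi$ is conformal. Since $\delta=\xi'-\nu'=\nu-\xi$, we also get
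\[ \ip{\delta}{X'-X}=\ip{\xi'}{X'}+\ip{\xi}{X}=\ip{\xi}{\varrho X+X}=0 . \]
So $|\delta|$ is constant. It is less than $1$ by \eqref{eq:par}, and it is positive because $M\ne M'$.

Suppose the asymptotes at $E_j$ and $E_j'$ were equal. Let $x$ tend to infinity in $E_j$ with $\theta=\pi/2$. Lemmas~\ref{lem:edge} and~\ref{lem:model} would give $\delta\to0$, a contradiction.

Finally, suppose $M''$ is a third surface with the same force data. Composing the three correspondences gives a conformal automorphism of $\Mo$, which preserves each end by Lemma~\ref{lem:edge}. The ends of $M$ are conformally punctures. So $\Mo$ is conformally a circle domain, on whose outer circle the ends are $k\ge3$ distinct points. The automorphism is a M\"obius map fixing these points, hence the identity. We may therefore regard $f$, $f'$ and $f''$ as conformal immersions of $\Mo$, each two of which are related as above.

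By \eqref{eq:omegaS}, the form $\omega$ vanishes for each of the three pairs. Adding the three copies of \eqref{eq:omega} shows that $(f'-f)\times(f''-f)$ is a constant vector. Let $x$ tend to infinity in $E_1$ at a fixed angle $\theta$. By Lemma~\ref{lem:model}, the three points approach the plane through the axis which is spanned by $e_1$ and $e_\theta$. The constant vector is normal to this plane for every $\theta\in(0,\pi)$, so it is zero.

Since the mutual distances are constant and positive, $f''=(1-s)f+sf'$ for a constant $s\ne0,1$. All three maps are conformal, so by \eqref{eq:conf} the quadratic form
\[ \ip{X}{\varrho X}=|X|^2-2\ip X\xi^2/|\xi|^2 \]
is a multiple of $|X|^2$ on each tangent plane. So $\xi$ is normal to $M$, and $\delta=\varepsilon\nu$ for a constant with $0<|\varepsilon|<1$. Then $df'=\big((1-\varepsilon)I-\varepsilon A^\circ\big)df$, which is conformal only where $A^\circ=0$. But $M$ is not a sphere.
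\end{proof}

\begin{remark}
Correspondences of the form \eqref{eq:conf} are classical. A CMC Darboux transform of a CMC surface lies at constant distance from the parallel CMC surface~\cite{HP}, and here $M'$ stands in this kind of relation to the parallel surface $p$ of~$M$. We have not used that theory.
\end{remark}

\begin{grthm}
Let $M$ be a properly embedded coplanar $k$-unduloid. No other properly embedded CMC surface of genus zero has the same asymptotes as~$M$. More precisely, at most one other such surface has the same oriented axes and necksizes, and if it exists, its asymptote differs from that of $M$ at every end.
\end{grthm}
\begin{proof}
Let $M'$ have genus zero and the same oriented axes and necksizes as $M$. Each end of $M'$ stays within a bounded distance of its axis, so $M'$ lies in a slab. By Theorem~\ref{thm:kks} it is coplanar. Its mirror plane contains the axes, which are not all parallel, so this plane is $P$.

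The oriented axes determine the cyclic order of the ends. There are no compact boundary curves, so by Lemma~\ref{lem:ends} the two surfaces have the same force data. The Force Theorem now gives all the assertions.
\end{proof}

\end{document}
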